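# Beyond the carré du champ: optimal non-asymptotic rates for the approximation of the invariant measure of a diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The empirical measure of the decreasing step Euler scheme approaches the invariant measure $\nu$ of an ergodic diffusion with Gaussian fluctuations, whose variance is the carré du champ. We show that these fluctuations can be removed. One backward pass along the trajectory produces weights, independent of the test function and close to the usual ones, for which the normalization becomes $\Gamma_n$ instead of $\sqrt{\Gamma_n}$, up to logarithms, whenever the solution of the Poisson equation lies in a prescribed Hilbert space. The underlying inequality holds for arbitrary adapted processes and involves neither the dimension nor a mixing time. For smooth, possibly degenerate problems, $n$ Euler steps then give rates arbitrarily close to $n^{-1}$. For uniformly elliptic diffusions with Lipschitz coefficients and a Lipschitz source in dimension $d\ge2$, we obtain confidence intervals of length $n^{-1/2-1/d+o(1)}$ in almost linear time, and no algorithm has a better exponent.

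## 1. Introduction

### 1.1. Statement of the problem

Let $W$ be a $d'$-dimensional Brownian motion and let $Y$ solve
$$dY_t=b(Y_t)\,dt+\sigma(Y_t)\,dW_t,\qquad Y_0=x_0\in\mathbb R^d. \tag{1.1}$$
We write $\Sigma=\sigma\sigma^*$, $\mathcal A=b\cdot\nabla+\frac12\mathrm{Tr}(\Sigma D^2)$, and $\nu$ for an invariant probability measure. The problem is to compute $\nu(f)$, with a non-asymptotic error bound, from values of $b$, $\sigma$ and $f$. The density of $\nu$ is unknown and may not exist.

Lamberton and Pagès [LP02] proposed the scheme
$$X_k=X_{k-1}+\gamma_kb(X_{k-1})+\sqrt{\gamma_k}\,\sigma(X_{k-1})U_k,\qquad X_0=x_0, \tag{S}$$
and the estimator $\nu_n=\Gamma_n^{-1}\sum_{k=1}^n\gamma_k\delta_{X_{k-1}}$, where $\Gamma_n=\sum_{k=1}^n\gamma_k$. Suppose that $f-\nu(f)=\mathcal A\varphi$ is a coboundary. The error then has order $\Gamma_n^{-1/2}$, and its asymptotic variance is the carré du champ $\nu(|\sigma^*\nabla\varphi|^2)$, as for the diffusion itself [Bh82]. Honoré, Menozzi and Pagès [HMP16] obtained non-asymptotic Gaussian bounds, and Honoré [Ho17] reached this exact variance.

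The best steps give the rate $n^{-1/3}$. Extrapolation of order $p$ improves it to $n^{-p/(2p+1)}$ [PP18]. Multilevel methods reach or approach $n^{-1/2}$ under further assumptions [GMSVZ16, FG19, EP21]. All these methods reduce the cost of the bias and keep a Monte Carlo fluctuation.

We show that this fluctuation comes from the choice of weights and is not intrinsic to the problem. We consider
$$\tilde\nu_n=\frac{\sum_{k=1}^nw_k\gamma_k\delta_{X_{k-1}}}{\sum_{k=1}^nw_k\gamma_k},\qquad w_k\in[\tfrac12,\tfrac32], \tag{1.2}$$
where the $w_k$ depend on the trajectory but not on $f$. Up to logarithms, our results are as follows.

- For any Markov chain and any starting point, coboundaries of functions in a given Hilbert space are integrated with error $1/n$ (Theorem 1). There is no assumption of mixing or reversibility.
- For (S) and the test functions of [Ho17], the limiting variance becomes zero. For Hilbert space coboundaries the fluctuation is $1/\Gamma_n$ (Theorem 2).
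- Extrapolation of order $p$ gives $n^{-p/(p+1)}$, which beats the Monte Carlo rate as soon as $p=2$. The noise may be degenerate (Theorem 3).
- In the elliptic case, with the diffusion sampled at Poisson times instead of (S), the rate for $\beta$-Hölder sources is $n^{-1/2-\beta/d}$ when $\beta\le d/2$. For integer $\beta$ there is an arbitrarily small loss in the exponent. This is optimal among all algorithms (Theorems 4 and 5).

Rates beyond $n^{-1/2}$ are classical for independent samples from a known law [Bak59, Ba17]. The closest results for dependent samples concern kernel control variates [OGC17, OCBG19]. They give rates of the form $n^{-1/2-s/d}$ for a smooth density on a bounded domain, known up to a constant and sampled by a uniformly ergodic chain. Reweighting with Stein kernels [HSR20] also uses the density.

Our proof learns a control variate by a temporal difference iteration [Su88] with a residual gradient term [Bai95]. Adaptive control variates for Markov chains were studied, in finite dimension and asymptotically, in [HMT03, KH07]. Paying for a cumulated loss with a squared distance is an idea from online learning [CLW96, SW96]. The backward recursion also resembles the self-balancing walk of [ALS21], which treats vectors fixed in advance, and the online thinning of independent points in [DFGR19]. To our knowledge, the mixing-free inequality of Theorem 1 and the resulting rates for (1.1) are new.

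Section 2 gives the assumptions. Section 3 contains the main results, a user's guide and the main proofs. The technical lemmas are proved in Section 4. Section 5 deals with regularity and Lipschitz sources, and Section 6 with optimality. Appendix A describes the sampling step used in Section 5.

## 2. Assumptions and existing results

### 2.1. General notations

We set $\Gamma_n^{(q)}=\sum_{k\le n}\gamma_k^q$. The closed centered ball of radius $R$ is $B_R$, and $\|\sigma\|$ is the Frobenius norm.

For $r>0$, let $j=\lceil r\rceil-1$. For a real or Hilbert valued map $u$, we define $\|u\|_r$ as the maximum of the supremum norms of $u,\dots,D^ju$ and of the $(r-j)$-Hölder seminorm of $D^ju$. Derivatives are measured in operator norm. We write $u\in\mathcal C^r_{\rm pol}$ if this norm, computed on $B_R$, grows at most polynomially in $R$. We set $\mathcal C^\infty_{\rm pol}=\bigcap_r\mathcal C^r_{\rm pol}$.

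The constant $C$ may depend on $d$, the data in the hypotheses, the regularity indices and the test function. It never depends on $n$, the confidence level or the steps. The constant $C_{\rm abs}$ is numerical, and $C_p$ depends only on $p$.

### 2.2. Hypotheses

Assumption **(A)** consists of the following conditions.

**(C)** The maps $b$ and $\sigma$ are Lipschitz continuous, and $\sigma$ is bounded.

**(GC)** The $U_k$ are i.i.d. and symmetric, with identity covariance, and $\mathbb Ee^{v\cdot U_1}\le e^{|v|^2/2}$ for all $v$. Gaussian and Rademacher vectors qualify.

**(L$_V$)** There are $\alpha_V,C_V>0$ and a $C^2$ function $V$ with bounded Hessian such that
$$C_V^{-1}\le \frac{V(x)}{1+|x|^2}\le C_V,\qquad |\nabla V|^2+|b|^2\le C_VV,\qquad \mathcal AV\le C_V-\alpha_VV.$$

**(S$_*$)** The steps satisfy $\gamma_k\le\gamma_*$, where $\gamma_*\in(0,1]$ is given by Lemma 3.

Invariant measures then exist and have all moments. Hence $\nu(\mathcal A\varphi)=0$ for every $C^2$ function $\varphi$ whose derivatives grow polynomially. Uniqueness of $\nu$ is not needed.

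For the scheme, we put
$$\mathcal L_\gamma u(x)=\gamma^{-1}\big(\mathbb E\,u(x+\gamma b(x)+\sqrt\gamma\,\sigma(x)U_1)-u(x)\big).$$
Its expansion in $\gamma$ involves the differential operators
$$\mathcal A_ju(x)=\frac1{(2j)!}\,\partial_t^{2j}\Big|_{t=0}\mathbb E\,u(x+t^2b(x)+t\sigma(x)U_1),\qquad \mathcal A_1=\mathcal A.$$

### 2.3. On some related existing results

Take $\gamma_k\asymp k^{-\theta}$, and let $\varphi$ have regularity $3+\beta$, with $\theta>1/(2+\beta)$. Under assumptions close to (A), and if $|\sigma^*\nabla\varphi|^2$ is a coboundary in the same class, Theorem 3 of [Ho17] gives
$$\mathbb P\big[\sqrt{\Gamma_n}\,|\nu_n(\mathcal A\varphi)|\ge a\big]\le 2C_n\exp\Big(-\frac{c_na^2}{2\nu(|\sigma^*\nabla\varphi|^2)}\Big)$$
for $a=o(\sqrt{\Gamma_n})$, where $c_n,C_n\to1$. By the central limit theorem of [LP02], this variance cannot be lowered for $\nu_n$. We use these results only for comparison.

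## 3. Main results

We first define the weights in an abstract setting. Let $H$ be a real separable Hilbert space, and let $\gamma_1,\dots,\gamma_n\in(0,1]$ be deterministic. Let $(\Phi_k)_{0\le k\le n}$ be $H$-valued and adapted to a filtration $(\mathcal F_k)$. Set
$$G_k=\gamma_k^{-1}\big(\mathbb E[\Phi_k|\mathcal F_{k-1}]-\Phi_{k-1}\big),$$
and assume that $\|\Phi_k\|\le K$ and $\|G_k\|\le K$ almost surely. Given $\ell\ge1$ and $\eta\in(0,1]$, put
$$\varepsilon=\frac{\eta^2}{144K^2\ell},\qquad \Psi_k=\Phi_{k-1}-G_k,\qquad \pi_k=1-\varepsilon\langle\Psi_k,\Phi_{k-1}+\gamma_kG_k\rangle .$$
Starting from $s_n=0$, define for $k=n,\dots,1$
$$w_k=\frac{1+\varepsilon\langle s_k,\Psi_k\rangle}{\pi_k},\qquad s_{k-1}=s_k+w_k\gamma_kG_k. \tag{W}$$

**Theorem 1 (Concentration after reweighting).**

(i) *We have $\mathbb P[\max_k|w_k-1|>\eta]\le2ne^{-\ell}$.*

(ii) *Let $u_k=\langle g,\Phi_k\rangle+\chi_k$, where $g\in H$ and $(\chi_k)$ is adapted with $|\chi_k|\le B$. Put*
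$$F_k=\gamma_k^{-1}\big(\mathbb E[u_k|\mathcal F_{k-1}]-u_{k-1}\big),\qquad \rho_k=\chi_{k-1}-F_k+\langle g,G_k\rangle .$$
*Then, for all $\mathcal E\ge0$ and $t\in[1,\ell]$,*
$$\mathbb P\Big[\Big|\sum_{k=1}^nw_k\gamma_kF_k\Big|>5\sqrt t\,\Big(\frac{12\sqrt\ell}{\eta}\big(K\|g\|+B\big)+\mathcal E\Big),\quad \sum_{k=1}^n\gamma_k\rho_k^2\le\mathcal E^2\Big]\le2e^{-t}.$$

When $\chi=0$, the bound in (ii) depends on $n$ only through $\ell$. By (i), $\ell$ of order $\log n$ keeps all the weights within $\eta$ of one, for any fixed $\eta$.

From now on, we fix $\delta\in(0,1)$ and take
$$\ell=\log\big(2(n+1)/\delta\big),\qquad \eta=\tfrac12 .$$

**Remark 1 (Markov chains).** Let $(X_k)$ be any Markov chain with kernel $P$, and let $\phi$ take values in the unit ball of $H$. Choose $\Phi_k=\phi(X_k)$, $\gamma_k=1$ and $K=2$. If $f=c+(P-I)\langle g,\phi\rangle$, then with probability at least $1-\delta$,
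$$\Big|\frac{\sum_kw_kf(X_{k-1})}{\sum_kw_k}-c\Big|\le\frac{480\,\ell\,\|g\|}{n}.$$
The order $1/n$ is optimal. Take i.i.d. uniform points in $\{1,\dots,2n\}$, let $\phi(j)$ be the canonical basis of $\mathbb R^{2n}$, and let $f=\pm\mathbf 1_{\{j\}}$ with random sign and random $j$. An algorithm that reads $n$ values of $f$ misses $j$ with probability at least $1/2$.

**The weights of the scheme.** Choose $R$ such that $\mathbb P[\max_{k\le n}|X_k|>R]\le\delta$. Choose $M\ge1$ such that $\|\sigma\|^2\le M$ everywhere and $|b|\le M$ on $B_R$. By Lemma 3 we can, and do, take $R$ and $M$ at most $C\sqrt\ell$.

A *feature map* is a $C^2$ map $\phi:\mathbb R^d\to H$ with $\|\phi\|_2\le1$. We apply (W) with
$$\Phi_k=\phi(X_k),\qquad G_k=\mathcal L_{\gamma_k}\phi(X_{k-1}),\qquad K=3M.$$
If the trajectory leaves $B_R$, or if some weight falls outside $[\frac12,\frac32]$, all weights are reset to one. This defines the probability measure (1.2). It needs no evaluation of $b$ or $\sigma$ beyond those made by (S).

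One example is the feature map of a Gaussian kernel, whose derivatives are bounded independently of $d$. With Gaussian innovations, all the inner products in (W) are then explicit.

A second example is given by *wavelet features*. Fix a compactly supported biorthogonal basis $(\psi_\lambda)$ of tensor spline wavelets [CDF92]. We take it of class $C^3$, with dual wavelets that annihilate polynomials of degree at most $d/2+2$. A function of level $|\lambda|=l$ is a translate of one of finitely many functions $\psi(2^l\cdot)$. The scaling functions have level $0$. In the space of square summable sequences, set
$$L=\big\lfloor d^{-1}\log_2(1+\Gamma_n)\big\rfloor,\qquad \phi=C_0^{-1}(L+1)^{-1/2}\big(4^{-|\lambda|}\psi_\lambda\big)_{|\lambda|\le L}.$$
At any point, only a bounded number of functions per level are nonzero. Hence $\|\phi\|_2\le1$ for a suitable constant $C_0$, and $\phi(x)$ has $O(\log n)$ nonzero coordinates.

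**Theorem 2 (The reweighted Euler scheme).** *Assume (A), $\Gamma_n\ge1$ and $f-\nu(f)=\mathcal A\varphi$. Each of the following bounds holds with probability at least $1-2\delta$.*

(a) *If $\|\phi\|_4\le1$ and $\varphi=\langle g,\phi\rangle$, then*
$$\Gamma_n|\tilde\nu_n(f)-\nu(f)|\le C_{\rm abs}\|g\|\big(M\ell+M^4\Gamma_n^{(2)}\big).$$

(b) *If $\varphi\in\mathcal C^r_{\rm pol}$ with $r>2$, then, with wavelet features,*
$$|\tilde\nu_n(f)-\nu(f)|\le C\ell^C\Big(\Gamma_n^{-\frac12-\kappa}+\frac{\Gamma_n^{(q)}}{\Gamma_n}\Big),\qquad \kappa=\min\Big(\frac{r-2}d,\frac12\Big),\quad q=\min\Big(\frac r2,2\Big).$$

**Remark 2.** Take $r=3+\beta$ with $\beta\in(0,1]$, $\theta\in(\frac1{2+\beta},1)$ and $\delta=n^{-2}$. Then (b) and the Borel–Cantelli lemma give
$$\sqrt{\Gamma_n}\,\big(\tilde\nu_n(f)-\nu(f)\big)\to0\quad\text{almost surely, at polynomial speed.}$$
Thus, in the regime of Section 2.3, the carré du champ is replaced by zero. No second Poisson equation is required. In (a), the choice $\theta=1/2$ gives the rate $n^{-1/2}$, up to logarithms.

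What remains is the discretization bias, which we treat by extrapolation in the spirit of [TT90, PP18]. We call $f$ a *coboundary of order $p$* if there are functions $\varphi_0,\dots,\varphi_{p-1}$ and constants $m_1,\dots,m_{p-1}$ such that
$$\mathcal A\varphi_0=f-\nu(f),\qquad \sum_{i=0}^j\mathcal A_{j-i+1}\varphi_i=-m_j\quad(1\le j<p).$$
Let $\gamma=\gamma_*n^{-1/(p+1)}$. For $i=1,\dots,p$, let $\tilde\nu_n^{\,i}$ be the measure (1.2) built from $n$ steps of constant size $\gamma/i$. Set $\hat\nu_n=\sum_i\lambda_i\tilde\nu_n^{\,i}$, where the $\lambda_i$ solve $\sum_i\lambda_ii^{-j}=\mathbf 1_{j=0}$ for $0\le j<p$.

**Theorem 3 (Beyond the Monte Carlo rate).** *Assume (A), and let $f$ be a coboundary of order $p$. Each of the following bounds holds with probability at least $1-2p\delta$.*

(a) *If $\|\phi\|_{2p+2}\le1$ and $\varphi_j=\langle g_j,\phi\rangle$ for all $j$, then*
$$|\hat\nu_n(f)-\nu(f)|\le C_p\max_j\|g_j\|\,\big(M\ell/\gamma_*+M^{2p+2}\big)\,n^{-\frac p{p+1}} .$$

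(b) *If all the $\varphi_j$ belong to $\mathcal C^\infty_{\rm pol}$, then, with wavelet features,*
$$|\hat\nu_n(f)-\nu(f)|\le C\ell^Cn^{-\frac p{p+1}}.$$

**Remark 3.** In parts (a), the dimension enters only through $M$, $\gamma_*$ and the Hilbert norms. Having a moderate norm in $H$ is a real restriction when $d$ is large. Parts (b) assume only smoothness, and their constants depend on $d$. As in [Ho17], a numerical confidence interval requires a bound on the solution of the Poisson equation.

### 3.1. User's guide to the proof

The mechanism is easiest to see heuristically, in continuous time. Suppose that $\varphi$ lies in a reproducing kernel Hilbert space. We learn an approximation $h_t$ of $\varphi$ along the path and use $\mathcal Ah_t$ as a control variate. The error of the estimator is then $\int\mathcal Ae_t(Y_t)\,dt$, where $e_t=\varphi-h_t$.

Let the learning rule be $\dot e_t=\varepsilon\,\mathcal Ae_t(Y_t)\,\phi(Y_t)$. Then
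$$\frac1\varepsilon\frac{d}{dt}\|e_t\|^2=2(e_t\,\mathcal Ae_t)(Y_t)=\mathcal A(e_t^2)(Y_t)-|\sigma^*\nabla e_t|^2(Y_t).$$
The term $\mathcal A(e_t^2)$ essentially integrates to a boundary term and a martingale. So the carré du champ of $e_t$, accumulated over *all* times, is of order $\|\varphi\|^2/\varepsilon$. The martingale that drives the central limit theorem therefore has a bounded bracket. Ergodicity plays no role.

The learning rule is linear in the source, and its adjoint is the recursion (W). This explains why the weights do not depend on $f$. The weights are close to one because each of them is a sum of the type being estimated. Finally, the term $-G_k$ in $\Psi_k$ adds a dissipation that absorbs the part of $\varphi$ lying outside the Hilbert space.

### 3.2. Technical lemmas and proof of the main results

In Lemmas 1 and 2 and in the proof of Theorem 1, we take $K=1$. The general case follows by replacing $(\Phi,g)$ with $(\Phi/K,Kg)$. We then have $\|\Psi_k\|\le2$, $\varepsilon\le1/144$ and $|\pi_k-1|\le2\varepsilon$.

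Define the forward recursion by $h_0=0$ and
$$z_k=\frac{\gamma_k}{\pi_k}\big(F_k-\langle h_{k-1},G_k\rangle\big),\qquad h_k=h_{k-1}-\varepsilon z_k\Psi_k. \tag{3.1}$$
Both $z_k$ and $h_k$ are $\mathcal F_{k-1}$-measurable. Put
$$e_k=g-h_k,\qquad y_k=\chi_k+\langle e_k,\Phi_k\rangle,\qquad \bar y_k=\mathbb E[y_k|\mathcal F_{k-1}],\qquad \xi_k=y_k-\bar y_k .$$

**Lemma 1 (Decomposition).** *We have $\bar y_k=y_{k-1}+z_k$ and*
$$\sum_{k=1}^nw_k\gamma_kF_k=\sum_{k=1}^nz_k=y_n-y_0-\sum_{k=1}^n\xi_k .$$

**Lemma 2 (Energy inequality).** *For $1\le k\le n$,*
$$\varepsilon^{-1}\big(\|e_k\|^2-\|e_{k-1}\|^2\big)\le\bar y_k^2-y_{k-1}^2+\gamma_k\rho_k^2 .$$

**Lemma 3 (Localization).** *Assume (C), (GC) and (L$_V$). There are $\gamma_*\in(0,1]$ and $C_1>0$ such that the following holds with $R=C_1\sqrt\ell$. If all steps are at most $\gamma_*$, then $\mathbb P[\max_{k\le n}|X_k|>R]\le\delta$. If $T$ is a random time independent of $Y$ with $\mathbb ET\le n$, then $\mathbb P[\sup_{t\le T}|Y_t|\ge R]\le\delta$.*

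**Lemma 4 (Taylor expansion).** *Let $j\ge1$, $2j<r\le2j+2$ and $\gamma\le1$. On $B_R$,*
$$\Big|\mathcal L_\gamma u-\sum_{i=1}^j\gamma^{i-1}\mathcal A_iu\Big|\le C_jM^{2j+2}\|u\|_r\,\gamma^{r/2-1},$$
*where $C_j$ depends only on $j$.*

The quality of a feature map for a function $u$ is measured by
$$\mathsf E_n(u)=\inf_{g\in H}\Big\{\|g\|+\sqrt{1+\Gamma_n}\,\|u-\langle g,\phi\rangle\|_2\Big\}.$$

**Lemma 5 (Approximation).** *Let $r>2$, let $\kappa$ be as in Theorem 2, and let $u$ be supported in $B_{R+2}$. For wavelet features,*
$$\mathsf E_n(u)\le C\ell^C\|u\|_r(1+\Gamma_n)^{\frac12-\kappa}.$$

*Proof of Theorem 1.* We begin with (ii). Put
$$Q^2=\|g\|^2+B^2+\varepsilon\mathcal E^2,\qquad a=\sqrt{\varepsilon t}\le\tfrac1{12},\qquad A_k=\bar y_k^2-y_k^2 .$$
We may assume $Q>0$. Let $\tau$ be the first $k\le n$ with $\|e_k\|>2Q$, with $\tau=\infty$ if there is none. Then $\{k<\tau\}\in\mathcal F_{k-1}$. On this event $|y_k|$ and $|\bar y_k|$ are at most $3Q$, so
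$$|\xi_k|\le6Q,\qquad |A_k|\le6Q|\xi_k|,\qquad \mathbb E[A_k|\mathcal F_{k-1}]=-\mathbb E[\xi_k^2|\mathcal F_{k-1}].$$

Consider
$$Z_k^\pm=\mathbf 1_{k<\tau}\Big(\frac{a^2A_k}{Q^2}\pm\frac{a\xi_k}{2Q}\Big).$$
We have $|Z_k^\pm|\le\mathbf 1_{k<\tau}\,a|\xi_k|/Q\le1/2$. Since $e^x\le1+x+x^2$ on $[-1,1]$, it follows that $\mathbb E[e^{Z_k^\pm}|\mathcal F_{k-1}]\le1$. We apply the maximal inequality to the two resulting supermartingales. With probability at least $1-2e^{-t}$,
$$\frac{a^2}{Q^2}\sum_{j\le k}A_j+\frac a{2Q}\Big|\sum_{j\le k}\xi_j\Big|\le t\qquad\text{for all }k\le n\text{ with }k<\tau. \tag{3.2}$$

Assume from now on that (3.2) holds and that $\sum_k\gamma_k\rho_k^2\le\mathcal E^2$. Summing Lemma 2 gives, for $1\le k\le n$,
$$\varepsilon^{-1}\|e_k\|^2\le\varepsilon^{-1}(Q^2-B^2)+\bar y_k^2+\sum_{j<k}A_j. \tag{3.3}$$

Suppose that $\tau\le n$. By (3.2), $\sum_{j<\tau}A_j\le Q^2/\varepsilon$. Also $\bar y_\tau^2\le2B^2+2\|e_\tau\|^2$. So (3.3) yields $(1-2\varepsilon)\|e_\tau\|^2\le2Q^2$, which contradicts $\|e_\tau\|>2Q$. Hence $\tau=\infty$.

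Taking $k=n$ in (3.3), we obtain
$$-\sum_{j\le n}A_j\le Q^2/\varepsilon+y_n^2\le Q^2(\varepsilon^{-1}+9).$$
Inserting this in (3.2) gives
$$\Big|\sum_{j\le n}\xi_j\Big|\le2(2+9\varepsilon)\,Q\sqrt{t/\varepsilon}.$$
Moreover $|y_n|+|y_0|\le5Q$ and $\sqrt{t/\varepsilon}\ge12$. By Lemma 1,
$$\Big|\sum_kw_k\gamma_kF_k\Big|\le5Q\sqrt{t/\varepsilon}\le5\sqrt t\,\big(\varepsilon^{-1/2}(\|g\|+B)+\mathcal E\big).$$
This proves (ii). The same proof works for an $\mathcal F_0$-measurable $g$, with $\|g\|$ replaced by a deterministic upper bound.

For (i), fix $k$. The weights $(w_j)_{j>k}$ are exactly those that (W) assigns to the sequence $(\Phi_j)_{j\ge k}$. Furthermore,
$$\langle s_k,\Psi_k\rangle=\sum_{j>k}w_j\gamma_j\langle\Psi_k,G_j\rangle .$$
Apply (ii) to this shifted sequence, with $g=\Psi_k$, $\chi=0$ and $t=\ell$. Outside an event of probability $2e^{-\ell}$,
$$\varepsilon|\langle s_k,\Psi_k\rangle|\le10\sqrt{\varepsilon\ell}=5\eta/6 .$$
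Then $|w_k-1|\le(5\eta/6+2\varepsilon)/(1-2\varepsilon)\le\eta$. A union bound over $k$ concludes. ∎

*Proof of Theorems 2 and 3.* Let $u$ be a $C^2$ function with $\|u\|_2<\infty$, and let $c\in\mathbb R$. We claim that, with probability at least $1-2\delta$,
$$\Gamma_n|\tilde\nu_n(f)-c|\le C_{\rm abs}M\ell\,\mathsf E_n(u)+3\sum_{k=1}^n\gamma_k\sup_{B_R}|f-c-\mathcal L_{\gamma_k}u| . \tag{3.4}$$

Replace $b$ by $b\circ\Pi_R$, where $\Pi_R$ is the projection on $B_R$. This does not change the trajectory, except on an event of probability at most $\delta$. We now have $|b|\le M$ everywhere. A Taylor expansion at $x+\gamma b(x)$ gives
$$\|\mathcal L_\gamma v\|_\infty\le2M\|v\|_2$$
for any real or $H$-valued $C^2$ map $v$. In particular $\|G_k\|\le K$.

Fix $g\in H$ and let $\chi=u-\langle g,\phi\rangle$. We apply Theorem 1 with $u_k=u(X_k)$, so that
$$F_k=\mathcal L_{\gamma_k}u(X_{k-1}),\qquad \rho_k=(\chi-\mathcal L_{\gamma_k}\chi)(X_{k-1}).$$
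We take $B=\|\chi\|_2$, $\mathcal E=3M\sqrt{\Gamma_n}\|\chi\|_2$ and $t=\ell$. With probability at least $1-\delta$, all weights lie in $[\frac12,\frac32]$ and
$$\Big|\sum_kw_k\gamma_kF_k\Big|\le C_{\rm abs}M\ell\big(\|g\|+\sqrt{1+\Gamma_n}\,\|\chi\|_2\big).$$
Since $\sum_kw_k\gamma_k\ge\Gamma_n/2$, a nearly optimal choice of $g$ gives (3.4).

For Theorem 2(a), take $u=\varphi$ and $c=\nu(f)$. Then $\mathsf E_n(u)\le\|g\|$ and $\|u\|_4\le\|g\|$. Lemma 4 with $r=4$ bounds the last term of (3.4).

For Theorem 2(b), let $\zeta$ be a smooth cutoff equal to one on $B_{R+1}$ and supported in $B_{R+2}$, with derivatives bounded independently of $R$. Take $u=\zeta\varphi$. Then $\|u\|_r\le C\ell^C$, and $\mathcal Au=f-\nu(f)$ on $B_R$. Lemma 5, and Lemma 4 with regularity $\min(r,4)$, give the result.

For Theorem 3(a), consider a run with constant step $\bar\gamma=\gamma/i$. Take
$$u=\sum_{j<p}\bar\gamma^j\varphi_j,\qquad c=\nu(f)+\sum_{1\le j<p}m_j\bar\gamma^j .$$
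Apply Lemma 4 to $\varphi_j$ with $r=2(p-j)+2$, and collect the powers of $\bar\gamma$. On $B_R$,
$$|f-c-\mathcal L_{\bar\gamma}u|\le C_pM^{2p+2}\max_j\|g_j\|\,\bar\gamma^p .$$
Also $\mathsf E_n(u)\le p\max_j\|g_j\|$. So (3.4) gives
$$|\tilde\nu_n^{\,i}(f)-c|\le C_p\max_j\|g_j\|\Big(\frac{M\ell}{n\gamma}+M^{2p+2}\gamma^p\Big).$$
The combination with coefficients $\lambda_i$ cancels the $m_j$, and the choice of $\gamma$ gives the bound.

For Theorem 3(b), repeat this argument with $\zeta\varphi_j$ in place of $\varphi_j$. Lemma 5 applies with $\kappa=1/2$ and gives $\mathsf E_n(u)\le C\ell^C$. ∎

## 4. Proofs of technical lemmas

### 4.1. The forward and backward recursions

*Proof of Lemma 1.* We have $y_k=u_k-\langle h_k,\Phi_k\rangle$, and $h_k$ is $\mathcal F_{k-1}$-measurable. Therefore
$$\bar y_k-y_{k-1}=\gamma_k\big(F_k-\langle h_{k-1},G_k\rangle\big)+\varepsilon z_k\langle\Psi_k,\Phi_{k-1}+\gamma_kG_k\rangle=\pi_kz_k+(1-\pi_k)z_k=z_k .$$
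Hence $\sum_kz_k=y_n-y_0-\sum_k\xi_k$. Next, (W) and (3.1) give
$$w_k\gamma_k\big(F_k-\langle h_{k-1},G_k\rangle\big)=z_k\big(1+\varepsilon\langle s_k,\Psi_k\rangle\big)=z_k-\langle s_k,h_k-h_{k-1}\rangle .$$
Since $w_k\gamma_kG_k=s_{k-1}-s_k$, this reads
$$w_k\gamma_kF_k-z_k=\langle h_{k-1},s_{k-1}\rangle-\langle h_k,s_k\rangle .$$
The right side sums to zero, because $h_0=s_n=0$. ∎

The last identity holds for any real sequence $(F_k)$. For a given $f$, the numerator and denominator of $\tilde\nu_n(f)$ can therefore also be computed online, by running (3.1) with $F_k=f(X_{k-1})$ and with $F_k=1$.

*Proof of Lemma 2.* The definitions give
$$\langle e_{k-1},\Phi_{k-1}\rangle=y_{k-1}-\chi_{k-1},\qquad \langle e_{k-1},G_k\rangle=\langle g,G_k\rangle-F_k+\pi_kz_k/\gamma_k .$$
Hence $\langle e_{k-1},\Psi_k\rangle=y_{k-1}-\rho_k-\pi_kz_k/\gamma_k$. Since $e_k=e_{k-1}+\varepsilon z_k\Psi_k$,
$$\varepsilon^{-1}\big(\|e_k\|^2-\|e_{k-1}\|^2\big)=2z_ky_{k-1}-2z_k\rho_k-\Big(\frac{2\pi_k}{\gamma_k}-\varepsilon\|\Psi_k\|^2\Big)z_k^2 .$$
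The factor in parentheses is at least $1/\gamma_k$. To finish, use $-2z_k\rho_k-z_k^2/\gamma_k\le\gamma_k\rho_k^2$ and $2z_ky_{k-1}\le\bar y_k^2-y_{k-1}^2$. ∎

### 4.2. Localization and approximation

*Proof of Lemma 3.* Let $X'$ be one step of size $\gamma\le\gamma_*$ from $x$. If $\gamma_*$ is small, Taylor's formula and (L$_V$) give
$$V(X')\le(1-\alpha_V\gamma/2)V(x)+\sqrt\gamma\,\sigma^*\nabla V(x)\cdot U_1+C\gamma(1+|U_1|^2).$$
We have $|\sigma^*\nabla V|^2\le CV$. For a small fixed $\lambda>0$, the Cauchy–Schwarz inequality and (GC) therefore yield
$$\mathbb Ee^{\lambda V(X')}\le e^{\lambda(1-\alpha_V\gamma/4)V(x)+C\gamma}.$$
By Jensen's inequality, $v_k=\log\mathbb Ee^{\lambda V(X_k)}$ satisfies $v_k\le(1-\alpha_V\gamma_k/4)v_{k-1}+C\gamma_k$. So $(v_k)$ is bounded, and
$$\mathbb P\Big[\max_{k\le n}|X_k|>R\Big]\le C(n+1)e^{-\lambda R^2/C_V}.$$
For the diffusion, $\mathcal Ae^{\lambda V}\le C$ when $\lambda$ is small. Itô's formula, stopped at $T$ and at the exit time from the ball, gives the same bound. It remains to take $C_1$ large. ∎

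*Proof of Lemma 4.* The function $t\mapsto\mathbb E\,u(x+t^2b(x)+t\sigma(x)U_1)$ is even. By the chain rule, its norm of order $r$ on $[-1,1]$ is at most
$$C_j\|u\|_r\,\mathbb E\big(1+|b(x)|+|\sigma(x)U_1|\big)^{2j+2}\le C_jM^{2j+2}\|u\|_r .$$
Here the moments of $|\sigma U_1|$ are bounded by applying (GC) to each row of $\sigma$. Expand at $0$ and take $t=\sqrt\gamma$. ∎

*Proof of Lemma 5.* We may assume $r\le d/2+2$. Write $u=\sum_\lambda c_\lambda\psi_\lambda$. The vanishing moments give $|c_\lambda|\le C2^{-r|\lambda|}\|u\|_r$. At level $l$, at most $C(R+2)^d2^{ld}$ coefficients are nonzero.

Choose $g$ such that $\langle g,\phi\rangle=\sum_{|\lambda|\le L}c_\lambda\psi_\lambda$. Then
$$\|g\|^2\le C(L+1)^2(R+2)^d\,2^{L(d+4-2r)}\|u\|_r^2,\qquad \|u-\langle g,\phi\rangle\|_2\le C2^{-L(r-2)}\|u\|_r .$$
The result follows, since $2^{Ld}\asymp1+\Gamma_n$ and $L+R\le C\ell$. ∎

## 5. Regularity results and consequences

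### 5.1. Assumptions and regularity results

We consider two settings.

**(UE)** There is $\Lambda\ge1$ such that $\Lambda^{-1}I\le\Sigma\le\Lambda I$.

**(D)** The matrix $\sigma$ is constant, of any rank. The drift is smooth, its derivatives of all positive orders are bounded, and $v\cdot Db(x)v\le-\alpha|v|^2$ for some $\alpha>0$.

**Lemma 6 (Poisson equation).** *Assume (C) and (L$_V$).*

(a) *Under (UE), let $\beta>0$ be non-integer and let $b,\Sigma,f\in\mathcal C^\beta_{\rm pol}$. Then $\mathcal A\varphi=f-\nu(f)$ has a solution in $\mathcal C^{2+\beta}_{\rm pol}$. The bounds on $\varphi$ depend on $f$ only through its bounds in $\mathcal C^\beta_{\rm pol}$.*

(b) *Under (D), the equation has a solution in $\mathcal C^\infty_{\rm pol}$ for every $f\in\mathcal C^\infty_{\rm pol}$.*

*Proof.* In both cases, take $\varphi(x)=-\int_0^\infty\big(\mathbb E_xf(Y_t)-\nu(f)\big)dt$.

(a) For each $j\ge1$ we have $\mathcal AV^j\le C-cV^j$ with $c>0$. By (UE), compact sets are small for the skeleton chains. Theorem 6.1 of [MT93] then gives $|\mathbb E_xf(Y_t)-\nu(f)|\le Ce^{-c't}V^j(x)$ for some $c'>0$, whenever $|f|\le V^j$. Thus $\varphi$ is continuous and grows polynomially.

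By Dynkin's formula, $\varphi$ agrees on each ball with the classical solution of the Dirichlet problem with source $f-\nu(f)$ and boundary values $\varphi$ [GT, Theorem 6.13]. Now rescale the ball of center $x$ and radius $(2+|x|)^{-N}$ to the unit ball. For $N$ large, the rescaled coefficients have norms bounded independently of $x$. The interior Schauder estimates [GT, Theorems 6.2 and 6.17] give the polynomial bounds.

(b) The derivatives of $Y_t$ with respect to its starting point solve linear differential equations with matrix $Db(Y_t)$. By induction on the order, each is bounded by $Ce^{-\alpha t}$. Hence $\mathbb E_xf(Y_t)-\nu(f)$ and all its derivatives in $x$ decay exponentially in $t$, with polynomial growth in $x$. We can therefore differentiate under the integral. ∎

**Corollary 1.** *Assume (A) and $b,\sigma,f\in\mathcal C^\infty_{\rm pol}$, together with either (UE) or (D). For every $p$, the estimator $\hat\nu_n(f)$ uses $pn$ Euler steps and has error at most $C\ell^Cn^{-p/(p+1)}$ with probability at least $1-2p\delta$.*

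Indeed, the operators $\mathcal A_j$ preserve $\mathcal C^\infty_{\rm pol}$. Lemma 6 then produces $\varphi_0,\dots,\varphi_{p-1}$ one after the other, and Theorem 3(b) applies.

### 5.2. Optimal confidence intervals for a Lipschitz source

With only Lipschitz data, the expansion behind Theorem 3 is not available. We use instead the resolvent kernel $R_\gamma(x,\cdot)$. This is the law of the diffusion started at $x$ and stopped at an independent exponential time of mean $\gamma$. It satisfies
$$R_\gamma(v-\gamma\mathcal Av)=v \tag{5.1}$$
for $C^2$ functions $v$ with $\|v\|_2<\infty$, when $b$ is bounded. So the conditional expectations required by (W) are explicit.

Below, $\mathsf C$ denotes a quantity bounded by a polynomial in $d$, $\Lambda$ and the Lipschitz constant of $\Sigma$.

**Lemma 7 (Sampling the resolvent).** *Assume (C), (UE) and $|b|\le M$ with $M\ge1$. For $\gamma=1/(\mathsf CM^2)\le1$, one can sample $R_\gamma(x,\cdot)$ exactly. For every $t\ge1$, with probability at least $1-e^{-t}$, this uses at most $\mathsf Ct^2$ evaluations of $(b,\sigma)$.*

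We claim no novelty for the possibility of exact simulation. See [BZ20, BJL26] for simulation at fixed times. Appendix A proves the version that we need.

Take $R$ from Lemma 3 and $M$ as in Section 3, and replace $b$ by $b\circ\Pi_R$. Let $(X_k)$ now be the chain with kernel $R_\gamma$ started at $x_0$. Define $\tilde\nu_n$ by (1.2) and (W), with
$$\gamma_k=\gamma,\qquad \Phi_k=(\phi-\gamma\mathcal A\phi)(X_k),\qquad G_k=\mathcal A\phi(X_{k-1}),\qquad K=3M,$$
and the same reset rule as before. If one step needs more than $\mathsf C\ell^2$ evaluations, we stop and return $\delta_{x_0}$.

**Theorem 4 (Optimal non-asymptotic rates).** *Assume (C), (L$_V$) and (UE). The probability measure $\tilde\nu_n$ has at most $n$ atoms and uses at most $\mathsf Cn\ell^2$ evaluations of $(b,\sigma)$. Each of the following bounds holds with probability at least $1-3\delta$.*

(a) *If $f-\nu(f)=\mathcal A\langle g,\phi\rangle$, then*
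$$|\tilde\nu_n(f)-\nu(f)|\le\mathsf CM^3\ell\,\|g\|/n.$$

(b) *Let $\beta\in(0,d/2]$ be non-integer and let $b,\Sigma,f\in\mathcal C^\beta_{\rm pol}$. With wavelet features,*
$$|\tilde\nu_n(f)-\nu(f)|\le C\ell^Cn^{-\frac12-\frac\beta d}.$$

(c) *Let $d\ge2$, and let $f$ be Lipschitz continuous with constant $[f]_1$. With wavelet features, for every $\iota>0$,*
$$|\tilde\nu_n(f)-\nu(f)|\le C[f]_1\,\ell^Cn^{-\frac12-\frac1d+\iota},$$
*where $C$ depends on $\iota$ but not on $f$.*

*With wavelet features, $\tilde\nu_n$ depends neither on $f$ nor on $\beta$. Its computation takes at most $Cn\ell^C$ operations on real numbers.*

*Proof.* By (5.1), $\mathbb E[\Phi_k|\mathcal F_{k-1}]=\phi(X_{k-1})$. So $G_k$ is the normalized drift required in Section 3. Since $\|\mathcal Av\|_\infty\le2M\|v\|_2$, both $\|\Phi_k\|$ and $\|G_k\|$ are at most $K$.

Let $u$ be $C^2$ with $\|u\|_2<\infty$, and let $\chi=u-\langle g,\phi\rangle$. Apply Theorem 1 to $u_k=(u-\gamma\mathcal Au)(X_k)$. Then
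$$F_k=\mathcal Au(X_{k-1}),\qquad \chi_k=(\chi-\gamma\mathcal A\chi)(X_k),\qquad \rho_k=\big(\chi-(1+\gamma)\mathcal A\chi\big)(X_{k-1}).$$
We can take $B=3M\|\chi\|_2$ and $\mathcal E=5M\sqrt{n\gamma}\,\|\chi\|_2$.

The chain is the truncated diffusion observed at Poisson times, and the last of these times has mean $n\gamma\le n$. By Lemma 3, it stays in $B_R$ with probability at least $1-\delta$. By Lemma 7, no step exceeds its budget, with probability at least $1-\delta$. Hence, if $\mathcal Au=f-\nu(f)$ on $B_R$, then with probability at least $1-3\delta$,
$$|\tilde\nu_n(f)-\nu(f)|\le C_{\rm abs}\frac{M\ell\,\mathsf E_n(u)}{n\gamma}.$$

Part (a) follows with $u=\langle g,\phi\rangle$. For (b), take $u=\zeta\varphi$ with $\varphi$ from Lemma 6(a). Then apply Lemma 5 with $r=2+\beta$, using $1/(C\ell)\le\gamma\le1$. For (c), subtract $f(0)$, divide by $[f]_1$, and apply (b) with $\beta<1$ close to $1$.

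Finally, $\Phi_k$ and $G_k$ have $O(\log n)$ nonzero coordinates, each a piecewise polynomial expression in $X_k$ or $X_{k-1}$ and the coefficients there. Each step of (W) reads and updates only these coordinates, which gives the operation count. ∎

In comparison, the result of [Ho17] for Lipschitz sources assumes confluence, a structural condition on $\Sigma$ and Hölder continuous derivatives of the coefficients. It requires $\theta>1/2$, so its rate is slower than $n^{-1/4}$.

## 6. Optimality of the rates

The following lower bound is Bakhvalov's argument [Bak59], applied to $\nu$.

**Theorem 5.** *Assume (C), (L$_V$) and (UE), and let $\beta>0$. There is $c>0$ with the following property. Consider any randomized adaptive algorithm that knows $b$, $\sigma$ and $\nu$ and evaluates $f$ at no more than $n$ points. Then there is $f$ with $\|f\|_\beta\le1$ for which its error is at least $cn^{-1/2-\beta/d}$ with probability at least $3/32$.*

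*Proof.* The measure $\nu$ has a continuous density [BKR01], which is therefore bounded below on some cube. Divide this cube into $m^d$ equal cubes, with $2n\le m^d\le Cn$. In each of them place a rescaled smooth nonnegative bump $f_j$ of height $c_0m^{-\beta}$. If $c_0$ is small, every sum $f=\sum_j\pm f_j$ satisfies $\|f\|_\beta\le1$. Moreover $\nu(f_j)\ge c_1m^{-\beta-d}$.

Choose the signs independently and uniformly. Condition on the random seed of the algorithm and on the signs of the cubes it has visited. At least $n$ signs remain independent and symmetric. Their contribution $S$ to $\nu(f)$ satisfies
$$\mathbb ES^2\ge c_2n^{-1-2\beta/d},\qquad \mathbb ES^4\le3(\mathbb ES^2)^2 .$$
The Paley–Zygmund inequality gives $\mathbb P[S^2\ge\frac14\mathbb ES^2]\ge3/16$. By symmetry, $\mathbb P[|S-a|\ge\frac12(\mathbb ES^2)^{1/2}]\ge3/32$ for every real $a$. Averaging over the signs yields the required $f$. ∎

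Theorems 4 and 5 together determine the optimal exponent for $\beta\le d/2$. In particular, for Lipschitz data and $d\ge2$, the shortest confidence intervals obtainable from $n$ evaluations, at a fixed level of at least $95\%$, have length $n^{-1/2-1/d+o(1)}$. We make no optimality claim for $\beta>d/2$, where our rates stop improving at $1/n$.

## Appendix A. Proof of Lemma 7

We use a parametrix whose error kernel is nonnegative. Levi functions were used for Monte Carlo purposes in [Si79]. Freezing the coefficients at the terminal point to identify a resolvent is as in [BP09].

Adding independent Brownian coordinates if necessary, we assume $d\ge4$.

**A radial profile.** Let $c_d=((d-2)|S^{d-1}|)^{-1}$. For $z\ne0$ and $\varrho=|z|$, put
$$\Theta(z)=c_d\varrho^{2-d}(1-\varrho)_+^3,$$
$$\Xi(z)=(\Delta\Theta-\Theta)(z)=c_d\varrho^{2-d}(1-\varrho)_+\Big[6+(1-\varrho)\Big(\frac{3(d-3)}\varrho-1+\varrho\Big)\Big].$$
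Both are nonincreasing in $\varrho$, and $\Xi\ge3c_d\varrho^{1-d}(1-\varrho)_+$. Direct differentiation and integration give
$$|\nabla\Theta|+\varrho\|D^2\Theta\|_{\rm op}\le C_{\rm abs}d^2\,\Xi,\qquad \int\Theta=q_d:=\frac1{20(d-2)},\qquad \int\Xi=1-q_d. \tag{A.1}$$

**Positivity and domination.** Put $A(y)=\gamma\Sigma(y)/2$ and $z=A(y)^{-1/2}(x-y)$. For $x\neq y$, define
$$\mathsf G(x,y)=\det A(y)^{-1/2}\,\Theta(z),\qquad \mathsf N(x,y)=(\gamma\mathcal A_x-1)\mathsf G(x,y).$$
Then
$$\mathsf N(x,y)=\det A(y)^{-1/2}\big[\Xi+\mathrm{Tr}((\tilde A-I)D^2\Theta)+\tilde b\cdot\nabla\Theta\big](z),$$
where $\tilde A=A(y)^{-1/2}A(x)A(y)^{-1/2}$ and $\tilde b=\gamma A(y)^{-1/2}b(x)$. These kernels require only the values of the coefficients at $x$ and $y$.

For $|z|\le1$, we have $\|\tilde A-I\|_{\rm op}\le\mathsf C\sqrt\gamma\,|z|$ and $|\tilde b|\le\mathsf C\sqrt\gamma M$. By (A.1), the last two terms in the bracket are at most $\mathsf C\sqrt\gamma M\,\Xi$ in absolute value. The bound on $\tilde A$ also compares the determinants and the norms associated with $A(x)$ and $A(y)$.

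Now use the monotonicity of $\Theta$ and $\Xi$. When $\sqrt\gamma M$ is small enough, there is $\omega=1+\mathsf C\sqrt\gamma M$ such that, with $z'=\omega^{-1}A(x)^{-1/2}(y-x)$,
$$0\le\mathsf N\le\bar{\mathsf N}:=\omega\det A(x)^{-1/2}\,\Xi(z'),\qquad 0\le\mathsf G\le\bar{\mathsf G}:=\omega\det A(x)^{-1/2}\,\Theta(z').$$
Choose $\gamma=1/(\mathsf CM^2)$ so that this holds and $\omega^{d+1}\le1+q_d/2$. Then $\bar{\mathsf N}(x,\cdot)$ has mass $\mu=\omega^{d+1}(1-q_d)\le1-q_d/2$, and $\bar{\mathsf G}(x,\cdot)$ has mass $\omega^{d+1}q_d$.

**The resolvent identity.** Let $\vartheta$ be a smooth radial function, equal to $0$ on $B_{1/2}$ and to $1$ outside $B_1$. Define $\mathsf G_\iota$ by replacing $\Theta$ with $\Theta\,\vartheta(\cdot/\iota)$. For a continuous compactly supported $v$, the function $v_\iota=\mathsf G_\iota v$ is $C^2$ with compact support. So (5.1) applies to it.

Let $\iota\to0$. Then $v_\iota\to\mathsf Gv$. In the integral defining $(1-\gamma\mathcal A)v_\iota(x)$, the region $|z|>\iota$ contributes $-\mathsf Nv(x)$ in the limit. On the region $|z|\le\iota$, the integrand is $O(\iota^{-d})$ and the volume is $O(\iota^d)$. By scaling and the continuity of $\Sigma$ and $v$, its contribution tends to
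$$-v(x)\int_{B_1}\Delta\big(c_d|z|^{2-d}\vartheta(z)\big)\,dz=v(x).$$
All these convergences are bounded. Hence $R_\gamma(v-\mathsf Nv)=\mathsf Gv$, that is, $R_\gamma=\mathsf G+R_\gamma\mathsf N$. Since $\mu<1$, iteration gives
$$R_\gamma=\sum_{j\ge0}\mathsf G\mathsf N^j .$$

**The sampler.** Draw $J$ with $\mathbb P[J=j]=(1-\mu)\mu^j$ for $j\ge0$. Draw $Z_0$ from the normalization of $\bar{\mathsf G}(x,\cdot)$. For $1\le i\le J$, draw $Z_i$ from the normalization of $\bar{\mathsf N}(Z_{i-1},\cdot)$. These laws are affine images of radial laws whose radius has a polynomial density on $[0,1]$. Accept $Z_J$ with probability
$$\frac{\mathsf G}{\bar{\mathsf G}}(x,Z_0)\prod_{i=1}^J\frac{\mathsf N}{\bar{\mathsf N}}(Z_{i-1},Z_i),$$
and otherwise start again.

The accepted point of one trial has subprobability law
$$\frac{1-\mu}{\omega^{d+1}q_d}\,R_\gamma(x,\cdot).$$
So the output has law $R_\gamma(x,\cdot)$, and each trial succeeds with probability at least $1/4$. A trial uses $J+2$ evaluations, and $\mathbb P[J\ge j]\le e^{-q_dj/2}$. With probability at least $1-e^{-t}$, there are thus at most $C_{\rm abs}t$ trials, each using at most $\mathsf Ct$ evaluations. ∎

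## References

[ALS21] R. Alweiss, Y. Liu, M. Sawhney. Discrepancy minimization via a self-balancing walk. STOC, 2021.

[Ba17] F. Bach. On the equivalence between kernel quadrature rules and random feature expansions. J. Mach. Learn. Res. 18, 2017.

[Bai95] L. Baird. Residual algorithms: reinforcement learning with function approximation. ICML, 1995.

[Bak59] N. S. Bakhvalov. On the approximate calculation of multiple integrals, 1959. English translation in J. Complexity 31, 2015.

[Bh82] R. N. Bhattacharya. On the functional central limit theorem and the law of the iterated logarithm for Markov processes. Z. Wahrsch. Verw. Gebiete 60, 1982.

[BJL26] J. Blanchet, J. Jin, H. Liu. Exact simulation of multivariate diffusions and bridges. arXiv:2610.11330.

[BKR01] V. Bogachev, N. Krylov, M. Röckner. On regularity of transition probabilities and invariant measures of singular diffusions under minimal conditions. Comm. Partial Differential Equations 26, 2001.

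[BP09] R. Bass, E. Perkins. A new technique for proving uniqueness for martingale problems. Astérisque 327, 2009.

[BZ20] J. Blanchet, F. Zhang. Exact simulation for multivariate Itô diffusions. Adv. Appl. Probab. 52, 2020.

[CDF92] A. Cohen, I. Daubechies, J.-C. Feauveau. Biorthogonal bases of compactly supported wavelets. Comm. Pure Appl. Math. 45, 1992.

[CLW96] N. Cesa-Bianchi, P. Long, M. Warmuth. Worst-case quadratic loss bounds for prediction using linear functions and gradient descent. IEEE Trans. Neural Networks 7, 1996.

[DFGR19] R. Dwivedi, O. Feldheim, O. Gurel-Gurevich, A. Ramdas. The power of online thinning in reducing discrepancy. Probab. Theory Related Fields 174, 2019.

[EP21] M. Egéa, F. Panloup. Multilevel-Langevin pathwise average for Gibbs approximation. arXiv:2109.07753.

[FG19] W. Fang, M. Giles. Multilevel Monte Carlo method for ergodic SDEs without contractivity. J. Math. Anal. Appl. 476, 2019.

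[GMSVZ16] M. Giles, M. Majka, L. Szpruch, S. Vollmer, K. Zygalakis. Multilevel Monte Carlo methods for the approximation of invariant measures of stochastic differential equations. arXiv:1605.01384.

[GT] D. Gilbarg, N. Trudinger. Elliptic Partial Differential Equations of Second Order. Springer, 2001.

[HMP16] I. Honoré, S. Menozzi, G. Pagès. Non-asymptotic Gaussian estimates for the recursive approximation of the invariant measure of a diffusion. arXiv:1605.08525.

[HMT03] S. Henderson, S. Meyn, V. Tadić. Performance evaluation and policy selection in multiclass networks. Discrete Event Dyn. Syst. 13, 2003.

[Ho17] I. Honoré. Sharp non-asymptotic concentration inequalities for the approximation of the invariant measure of a diffusion. arXiv:1711.05620.

[HSR20] L. Hodgkinson, R. Salomone, F. Roosta. The reproducing Stein kernel approach for post-hoc corrected sampling. arXiv:2001.09266.

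[KH07] S. Kim, S. Henderson. Adaptive control variates for finite-horizon simulation. Math. Oper. Res. 32, 2007.

[LP02] D. Lamberton, G. Pagès. Recursive computation of the invariant distribution of a diffusion. Bernoulli 8, 2002.

[MT93] S. Meyn, R. Tweedie. Stability of Markovian processes III. Adv. Appl. Probab. 25, 1993.

[OCBG19] C. Oates, J. Cockayne, F.-X. Briol, M. Girolami. Convergence rates for a class of estimators based on Stein's method. Bernoulli 25, 2019.

[OGC17] C. Oates, M. Girolami, N. Chopin. Control functionals for Monte Carlo integration. J. R. Stat. Soc. B 79, 2017.

[PP18] G. Pagès, F. Panloup. Weighted multilevel Langevin simulation of invariant measures. Ann. Appl. Probab. 28, 2018.

[Si79] A. S. Sipin. Solution of two Dirichlet boundary value problems by the Monte Carlo method. USSR Comput. Math. Math. Phys. 19, 1979.

[Su88] R. Sutton. Learning to predict by the methods of temporal differences. Machine Learning 3, 1988.

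[SW96] R. Schapire, M. Warmuth. On the worst-case analysis of temporal-difference learning algorithms. Machine Learning 22, 1996.

[TT90] D. Talay, L. Tubaro. Expansion of the global error for numerical schemes solving stochastic differential equations. Stochastic Anal. Appl. 8, 1990.
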